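# Fluctuation Relations for the Position of a Molecular Motor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flashing ratchet obeys the Gallavotti–Cohen symmetry when position and ATP consumption are counted together, and in general loses it when only the position is kept. We show that the position nevertheless satisfies an exact fluctuation relation, which compares determinants of forward and backward displacement probabilities. It holds at finite times, for any number of chemical states and any switching rates, with or without detachment, and its only parameter is the load. We also prove that the relation is complete, and we find all discrete networks on which a relation of this type holds for all rates.

## 1. Introduction

A small system in contact with a heat bath runs backwards from time to time. A colloid pulled by a force occasionally moves against it, and an enzyme occasionally turns product into substrate. Fluctuation relations [1, 2, 3] fix the weight of these rare events in terms of the entropy given to the bath, however far the system is from equilibrium. To use them, one must normally follow every current that contributes to this entropy.

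For molecular motors this is difficult. An optical trap records the position accurately, but the hydrolysis of ATP remains mostly invisible. In the flashing ratchet model [4], the motor diffuses in one of several periodic potentials and switches between them at random. Lacoste and Mallick [5, 6] proved the Gallavotti–Cohen symmetry of the two-state model for the position and the ATP count taken together. They found numerically that the position alone violates it, and concluded that a fluctuation relation requires all the relevant degrees of freedom. They also expected no such relation for a motor that detaches for good.

Later work has supported this picture. For chains of identical graphs glued at single vertices, Faggionato and Silvestri [7, 8] showed that the position has the symmetry for all rates exactly when only one self-avoiding path crosses the graph. Other symmetric currents exist for special rates [9]. The related symmetry between forward and backward passage times, the generalized Haldane relation [10], is broken by hidden currents [11, 12].

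Two remedies are known. One compares the system with an auxiliary dynamics [13, 14]. The other measures time in observed transitions, and requires either a single observed transition or the order in which several distinguishable ones occur [15, 16]. Neither gives a closed relation for the displacement of a flashing ratchet, which passes each point of the filament in states that cannot be told apart.

Our purpose is to show that such a relation exists. As an example, let a two-state motor start in the cell $[0,1)$ under a normalized force $f$, and let $p_n$ be the probability that it detaches in the cell $[n,n+1)$. Then, whatever the potentials, the rates and the ATP concentration,

$$
(p_2p_4-p_3^2)(p_{-1}p_{-3}-p_{-2}^2)=e^{2f}\,(p_1p_3-p_2^2)(p_{-2}p_{-4}-p_{-3}^2). \tag{1}
$$

The tools are classical. Passage matrices are standard for Markov-modulated processes [17]. The determinant of a transfer matrix is given by Liouville's formula, or by its lattice version [18]. The use of determinants of hitting probabilities to select special families of paths goes back to Karlin and McGregor and to Fomin [19]. To our knowledge, the fluctuation relations obtained from these tools below are new.

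Section 2 defines the models. Section 3 splits the Gallavotti–Cohen symmetry into a mechanical and a chemical symmetry, derives the relation for the position, and proves its completeness. It ends with the classification of discrete networks.

## 2. Stochastic models of molecular motors

### 2.1 The flashing ratchet with $N$ states

We measure lengths in units of the period $a$, times in units of $a^2/D_0$, with $D_0$ the diffusion coefficient, and energies in units of $k_BT$. An external force $F$ then appears as $f=Fa/k_BT$.

In state $i=1,\dots,N$, the motor feels a periodic Lipschitz potential $U_i(x)$, for instance a sawtooth. It switches to state $j$ and consumes $l$ molecules of ATP at rate $\omega_{ij}^l(x)$, where $l$ takes finitely many values. It detaches permanently at rate $\kappa_i(x)$. All rates are periodic, bounded and nonnegative, and every state can be reached from every other. The model of [5] has $N=2$ and $\kappa=0$.

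Let $\gamma$ be conjugate to the number $q$ of ATP molecules consumed. The backward generator acts on column vectors $g(x)$ as

$$
\mathcal Lg=g''+Bg'+Kg,\qquad B=\mathrm{diag}(f-U_i'), \tag{2}
$$

with

$$
K_{ij}=\sum_l\omega_{ij}^le^{\gamma l}\quad(i\ne j),\qquad K_{ii}=-\kappa_i-\sum_{j\neq i}\sum_l\omega_{ij}^l .
$$

Let $P_{ij}(x,y;q,t)$ be the probability density of going from $(x,i)$ to $(y,j)$ in a time $t$ while consuming $q$ molecules. The Green matrix is

$$
R(x,y)=\int_0^\infty dt\,e^{-st}\sum_qe^{\gamma q}P(x,y;q,t).
$$

We take $s$ larger than the supremum of the row sums of $K$. For $\gamma=0$, any $s>0$ will do. Then $\mathcal L-s$ generates a ratchet with a detachment rate bounded away from zero, so that $R$ is well defined.

Thermodynamically consistent rates satisfy the generalized detailed balance condition

$$
e^{-U_i}\omega_{ij}^l=e^{l\Delta\mu}\,e^{-U_j}\omega_{ji}^{-l}. \tag{3}
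$$

With $\pi(x)=\mathrm{diag}(e^{fx-U_i(x)})$, one has $\mathcal L=\pi^{-1}\partial_x\pi\,\partial_x+K$. Condition (3) makes $\pi K(\gamma)$ the transpose of $\pi K(-\Delta\mu-\gamma)$. Hence, for large $s$,

$$
\pi(x)R(x,y;\gamma)=R(y,x;-\Delta\mu-\gamma)^T\pi(y). \tag{4}
$$

This is the conjugation property of [5]. For the scaled cumulant generating function $\Lambda$ of $(x,q)$, it gives $\Lambda(\lambda,\gamma)=\Lambda(-f-\lambda,-\Delta\mu-\gamma)$. The position alone is described by $\Theta(\lambda)=\Lambda(\lambda,0)$. We shall need (3) only for the chemical relations (10) and (12).

### 2.2 Passage matrices

Let $T_y$ be the time of first arrival at $y$. For a motor started at $(x,i)$, define

$$
G_{ij}(x,y)=\big\langle e^{-sT_y+\gamma q(T_y)}\,;\ \text{the motor reaches }y\text{ and arrives in state }j\big\rangle .
$$

By the Feynman–Kac formula, $G(\cdot,y)$ solves $(\mathcal L-s)G=0$ on each side of $y$, decays away from $y$, and equals $I$ at $y$. Paths are continuous, so the Markov property gives

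$$
G(x,x')=G(x,y)\,G(y,x')\qquad\text{for }y\text{ between }x\text{ and }x'. \tag{5}
$$

Since $G$ is close to $I$ over short distances, it is always invertible. Put $\Gamma_\pm(y)=\pm\partial_xG(x,y)|_{x=y\mp0}$. Differentiating (5), we get

$$
\partial_xG(x,y)=\Gamma_+(x)G(x,y)\quad(x<y),\qquad
\partial_xG(x,y)=-\Gamma_-(x)G(x,y)\quad(x>y). \tag{6}
$$

In particular, the matrices $\Gamma_\pm$ are periodic and Lipschitz.

Their sum $S=\Gamma_++\Gamma_-$ is invertible. Indeed, if $S(y)c=0$, then $G(\cdot,y)c$ is a bounded $C^1$ solution on the whole line, and it vanishes by the maximum principle. The kernel $G(x,y)S(y)^{-1}$ decays, and its $x$-derivative jumps by $-I$ at $y$. Therefore

$$
R(x,y)=G(x,y)\,S(y)^{-1}. \tag{7}
$$

We write $G_+=G(0,1)$ and $G_-=G(0,-1)=G(1,0)$ for the passage matrices over one period.

### 2.3 Discrete ratchet models

A discrete model is a connected network with a finite set $V$ of states per period. A transition $e$ from $u$ to $v$ has a rate $w_e>0$ and changes the cell index by an integer $n_e$. Its reverse $\bar e$ is also present, with $n_{\bar e}=-n_e$. Several transitions may join the same two states. If $d_u$ is the total exit rate from $u$, the generating function of the cell index evolves with the matrix

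$$
\mathcal M(z)_{uv}=\sum_{e:u\to v}w_ez^{n_e}-d_u\delta_{uv}.
$$

We call *bundle* a set of simple oriented cycles that have no state in common and that each produce a positive displacement. For a discrete model, $N\ge1$ denotes the largest total displacement of a bundle. A bundle that attains it is called *maximal*.

## 3. Fluctuation relations for the position

With a single state, $R(x,y)/R(y,x)$ is the Boltzmann factor of the work done between $x$ and $y$. With several states and chemical driving, this is no longer true of the individual entries of $R$. It remains true of the determinant.

### 3.1 Separate mechanical and chemical symmetries

Inserting (6) into $(\mathcal L-s)G=0$ gives two Riccati equations, valid almost everywhere:

$$
\pm\Gamma_\pm'+\Gamma_\pm^2\pm B\Gamma_\pm+K-s=0 .
$$

The switching matrix $K$ cancels in their difference. Since $\Gamma_+^2-\Gamma_-^2=S\Gamma_+-\Gamma_-S$, we find $S'=\Gamma_-S-S\Gamma_+-BS$, and thus

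$$
(\ln|\det S|)'=\mathrm{tr}\,\Gamma_--\mathrm{tr}\,\Gamma_+-\mathrm{tr}\,B .
$$

For $x<y$, equation (6) also gives

$$
\det G(x,y)=e^{-\int_x^y\mathrm{tr}\,\Gamma_+},\qquad \det G(y,x)=e^{-\int_x^y\mathrm{tr}\,\Gamma_-}. \tag{8}
$$

Combining these formulas with (7), we obtain a mechanical symmetry that holds for *arbitrary* rates and every $\gamma$:

$$
\frac{\det R(x,y)}{\det R(y,x)}=\exp\sum_{i=1}^N\big[f(y-x)-U_i(y)+U_i(x)\big]. \tag{9}
$$

As $S$ and the $U_i$ are periodic, it follows that $\det G_+=e^{Nf}\det G_-$.

Suppose now that (3) holds. The right-hand side of (9) is $\det\pi(y)/\det\pi(x)$. Comparing (9) with the determinant of (4) gives a purely chemical symmetry, valid at any load:

$$
\det R(x,y;\gamma)=\det R(x,y;-\Delta\mu-\gamma). \tag{10}
$$

The same holds for $\det G(x,y)=\det R(x,y)/\det R(y,y)$. The Gallavotti–Cohen symmetry reverses the displacement and the chemical current together. For the determinant, each reversal is a symmetry by itself.

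These determinants are generating functions of true probabilities. Call a motor *faithful* on its way from $0$ to $1$ if it is in its initial state when it first reaches each dyadic level in $(0,1]$. Between these records it may switch freely.

Imposing this condition only at the levels $u_k=k2^{-r}$ gives the weight $\prod_kG_{ii}(u_k,u_{k+1})$ for the initial state $i$. By (6), $G_{ii}(u,u+h)=1-h\,\Gamma_{+,ii}(u)+O(h^2)$. Letting $r\to\infty$, the weight of faithful passages is $\exp(-\int_0^1\Gamma_{+,ii})$. By (8), the product of these weights over $i$ is $\det G_+$. The same argument applies to $G_-$.

Take therefore $N$ independent motors at $x=0$, one in each state. Let $E_\pm$ be the event that all of them reach $\pm1$ faithfully. Let $T$ be the sum of their passage times and $Q$ their total ATP consumption. Inverting the transforms, we find

$$
\mathbb P(E_+,\,T\in dt,\,Q=q)=e^{Nf}\;\mathbb P(E_-,\,T\in dt,\,Q=q), \tag{11}
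$$

and, under condition (3),

$$
\mathbb P(E_\pm,\,T\in dt,\,Q=q)=e^{q\Delta\mu}\;\mathbb P(E_\pm,\,T\in dt,\,Q=-q). \tag{12}
$$

For $N=1$, equation (11) is the symmetry of passage times expressed by the generalized Haldane relation. For $N>1$, it extends this symmetry to motors with driven internal cycles. Note that $q$ is not reversed in (11).

### 3.2 Floquet multipliers

Equations (9)–(12) still refer to the internal states. To remove them, we set $\gamma=0$ from now on and study the spatial modes of $(\mathcal L-s)g=0$.

Let $M(s)$ be the $2N\times2N$ matrix that maps $(g(0),g'(0))$ to $(g(1),g'(1))$. It is an entire function of $s$. Put

$$
\chi(z,s)=\det\big(z-M(s)\big).
$$

For $s>0$, let $\Phi_+$ and $\Phi_-$ be the matrix solutions that coincide with $G(x,0)$ for $x\le0$ and for $x\ge0$, respectively. By (5) and periodicity,

$$
\Phi_+(x-1)=\Phi_+(x)G_+,\qquad \Phi_-(x+1)=\Phi_-(x)G_- .
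$$

Their $2N$ columns are independent, because $S(0)$ is invertible. The roots of $\chi$ are therefore the numbers $1/\zeta_j$ and $\eta_j$, where $\zeta_j$ and $\eta_j$ are the eigenvalues of $G_+$ and $G_-$. These matrices are positive with row sums below one, so $|\zeta_j|<1$ and $|\eta_j|<1$. The mechanical symmetry reads

$$
\prod_{j=1}^N\zeta_j=e^{Nf}\prod_{j=1}^N\eta_j,\qquad\text{that is,}\qquad\chi(0,s)=e^{-Nf}. \tag{13}
$$

Some modes may leave no trace in the position, and (13) would then be of no use to an observer. The following property shows that modes can only disappear in groups that satisfy the relation on their own.

*Let $\chi_1(z,s)$ be a monic factor of $\chi$ whose coefficients are meromorphic in $s\in\mathbb C$. Then these coefficients are entire, and the degree is even, say $2m$. For $s>0$, the factor has $m$ roots on each side of the unit circle, and*

$$
\chi_1(0,s)=e^{-mf}. \tag{14}
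$$

To prove this, put $k=\sqrt s$ and $g_\pm=(g\pm g'/k)/2$. The equation becomes

$$
g_\pm'=\pm k\,g_\pm\mp\tfrac12B(g_+-g_-)\mp\tfrac1{2k}K(g_++g_-). \tag{15}
$$

By Gronwall's inequality, all roots of $\chi$ are bounded by $Ce^{\sqrt{|s|}}$ for complex $s$. The coefficients of $\chi_1$ are symmetric functions of some of these roots. They are locally bounded, hence entire, and they have order at most $1/2$. The function $\chi_1(0,s)$ divides $\chi(0,s)=e^{-Nf}$, so it has no zero. By Hadamard's factorization theorem, it is constant.

To find the constant, let $k\to+\infty$ and expand the evolution (15) over one period in a Dyson series around the terms $\pm kg_\pm$. After multiplication by $e^{-k}$, the free propagator over a length $\ell>0$ is $\mathrm{diag}(I,e^{-2k\ell}I)$. It is bounded and tends to $\mathrm{diag}(I,0)$. The series is dominated uniformly in $k$, so we may take the limit term by term. Only the term $-B/2$ in the first block survives, and $\int_0^1B=fI$. In these variables, therefore,

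$$
e^{-k}M\to\mathrm{diag}(e^{-f/2}I,\,0),\qquad e^{-k}M^{-1}\to\mathrm{diag}(0,\,e^{f/2}I),
$$

where the second limit follows in the same way from the backward evolution. Consequently

$$
1/\zeta_j=e^{\sqrt s-f/2}(1+o(1)),\qquad\eta_j=e^{-\sqrt s-f/2}(1+o(1)). \tag{16}
$$

Let $\chi_1$ have $m_+$ roots outside the unit circle and $m_-$ inside. These numbers are the same for all $s>0$, by continuity. The product of the roots is

$$
e^{(m_+-m_-)\sqrt s-(m_++m_-)f/2}(1+o(1)).
$$

Since it is constant, $m_+=m_-=m$, and (14) follows.

### 3.3 Displacement and run length

Let the motor start in the cell $[0,1)$, with any distribution $\rho$ of position and state. Let $p_n(t)$ denote one of two observables:

- the probability of finding the motor in the cell $[n,n+1)$ at time $t$;
- the probability density of its detaching from this cell at time $t$, when $\kappa\not\equiv0$.

The Laplace transform is

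$$
\hat p_n(s)=\int\rho(dx)^T\int_n^{n+1}R(x,y)\,\varphi(y)\,dy,
$$

with $\varphi_i=1$ in the first case and $\varphi_i=\kappa_i$ in the second. For $n\ge1$, form the Hankel determinants of size $m$,

$$
H_n^\pm(s)=\det\big[\hat p_{\pm(n+i+j)}(s)\big]_{0\le i,j<m}.
$$

Our main result is the following.

*For every $N$-state ratchet and every initial condition, there is an integer $m$ with $1\le m\le N$ such that the determinants of size $m$ vanish at most for isolated values of $s$, while all larger ones vanish identically. For this $m$, all $n\ge1$ and all $s>0$,*

$$
\boxed{\,H_{n+1}^+\,H_n^-=e^{mf}\,H_n^+\,H_{n+1}^-\,} \tag{17}
$$

For the proof, take $|z|=1$ and consider

$$
u(x;z)=\sum_nz^n\int_n^{n+1}R(x,y)\varphi(y)\,dy .
$$

This is a $C^1$ function with $u(x+1)=zu(x)$, and it solves $(s-\mathcal L)u=\varphi$ on $[0,1]$. Its Cauchy data $Y=(u,u')$ satisfy $Y(1)=MY(0)+b$, where $b(s)$ is an entire vector determined by $\varphi$. Hence

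$$
Y(0)=(z-M)^{-1}b. \tag{18}
$$

On $[0,1)$, $u(x)$ is an affine function of $Y(0)$ with entire coefficients. Averaging over $\rho$, we get

$$
\sum_n\hat p_n(s)z^n=\frac{r(z,s)}{\chi(z,s)},\qquad\deg_zr\le2N, \tag{19}
$$

where the coefficients of $r$ are entire in $s$.

Reduce this fraction to lowest terms over the field of meromorphic functions of $s$. By Bézout's identity, it remains in lowest terms for every $s$ outside a discrete set. Its denominator is a monic factor $\chi_1$, of degree $2m$ by Section 3.2. We have $m\geq1$, because all the $\hat p_n$ are positive.

Fix $s>0$ outside this discrete set. The fraction (19) is finite at $z=0$ and at $z=\infty$. The series $\sum_{n\ge1}\hat p_nz^{n-1}$ is thus a rational function that vanishes at infinity. Its poles are exactly the $m$ roots $1/\zeta_j$ of $\chi_1$ outside the unit circle, counted with multiplicity.

We now use Kronecker's theorem [20]. The Hankel matrix of the Taylor coefficients of such a function has rank $m$, and its leading minor of size $m$ is nonzero. The coefficients obey a recurrence of order $m$ whose characteristic roots are these $\zeta_j$. Increasing $n$ by one multiplies the $m\times m$ Hankel matrix by the companion matrix of the recurrence. Therefore

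$$
H_{n+1}^+=\Big(\prod\zeta_j\Big)H_n^+\ne0 .
$$

The same argument in the variable $1/z$ gives $H_{n+1}^-=(\prod\eta_j)H_n^-\neq0$, where the product runs over the $m$ inner roots of $\chi_1$. By (14), $\prod\zeta_j=e^{mf}\prod\eta_j$. This proves (17), and continuity extends it to the excluded values of $s$.

Two points deserve attention.

(i) The relation is never empty as an identity in $s$, and the observer does not need to know $N$. The order $m$ is the rank of the Hankel matrix, and this rank is the same in both directions. Products of Laplace transforms are convolutions, so (17) is an exact identity at each finite time $t$, involving only the distributions up to $t$.

(ii) For a motor that detaches, we may let $s\to0$. Then $\hat p_n(0)$ is the distribution of the run length, and (17) becomes a relation for a single histogram. With two states this gives (1), whose two sides vanish if $m=1$. Reattachment is therefore not needed for a fluctuation relation to hold.

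### 3.4 Large deviations of the position

Assume now that there is no detachment. The function $\Theta(\lambda)$ is the principal eigenvalue of $e^{-\lambda x}\mathcal Le^{\lambda x}$ on periodic functions. It is convex and real analytic, and $\chi(e^\lambda,\Theta(\lambda))=0$.

For $s>0$, the equation $\Theta(\lambda)=s$ has two real solutions $\lambda_\pm(s)$, which govern forward and backward passage times [21]. Let $\zeta_1$ and $\eta_1$ be the Perron eigenvalues of $G_+$ and $G_-$. Their eigenvectors give positive Floquet solutions, so $\lambda_+=-\ln\zeta_1$ and $\lambda_-=\ln\eta_1$. The ordinary symmetry $\Theta(\lambda)=\Theta(-f-\lambda)$ states that $\lambda_++\lambda_-=-f$.

By analyticity, one irreducible factor of $\chi$ vanishes on the whole curve $(e^\lambda,\Theta(\lambda))$. Analytic continuation in $s$ permutes the roots of this factor transitively, since a smaller orbit would define a smaller factor. Equation (14) then gives a relation that refers to $\Theta$ alone.

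*The inverse function of $\Theta$ has an even number $2m_0\le2N$ of analytic branches modulo $2\pi i$. They include $\lambda_\pm$, and*

$$
\sum_{j=1}^{2m_0}\lambda_j(s)=-m_0f\pmod{2\pi i}. \tag{20}
$$

The case $m_0=1$ gives the Gallavotti–Cohen symmetry. In general, the violation on the two physical branches is exactly compensated on the others.

This compensation has a physical meaning. The ratios $\zeta_j/\zeta_1$ and $\eta_j/\eta_1$ describe how the state at first arrival forgets the initial state, as the motor goes forward or backward. Define the losses of memory per period,

$$
\sigma_+=\sum_{j\ge2}\ln|\zeta_1/\zeta_j|,\qquad\sigma_-=\sum_{j\ge2}\ln|\eta_1/\eta_j| .
$$

Then (13) becomes

$$
-(\lambda_++\lambda_-)=f+\frac{\sigma_+-\sigma_-}{N}. \tag{21}
$$

As $s\to0$, the left-hand side tends to the effective affinity of [13, 14], which has the sign of the velocity. An unloaded ratchet thus moves in the direction in which it forgets its chemical state faster.

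We can also prove the violation that was observed numerically in [5] for constant rates.

*If the switching rates do not depend on $x$, a symmetry $\Theta(\lambda)=\Theta(-A-\lambda)$ holds for at most finitely many loads, whatever the constant $A$, unless all the $U_i$ coincide up to constants.*

Indeed, (16) forces $A=f$, so that $\Theta(-f)=0$. The number $\Theta(-f)$ is analytic in $f$. If it vanishes for infinitely many loads, it therefore vanishes along a sequence with $|f|\to\infty$.

Transpose the operator $e^{fx}\mathcal Le^{-fx}$ and conjugate it by $\mathrm{diag}(e^{-U_i})$. Along the sequence, we obtain positive periodic solutions of

$$
h''+Bh'+\tilde Kh=0,\qquad\tilde K_{ij}=e^{U_i-U_j}K_{ji},\qquad\max h=1 .
$$

Solving this as a first-order equation for the periodic function $h'$ gives $h'=O(1/|f|)$, uniformly in $x$. Along a subsequence, $h$ tends to a nonzero constant vector $h_\infty\ge0$. Integration over a period gives $\bar Kh_\infty=0$, where $\bar K=\int_0^1\tilde K$. Since $\bar K$ is irreducible, $h_\infty$ is strictly positive.

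Normalize the potentials so that $\int_0^1U_i=0$. By Jensen's inequality, $\bar K\ge K^T$ entry by entry. The rows of $K$ sum to zero, so $\sum_{ij}(\bar K-K^T)_{ij}h_{\infty,j}=0$, which forces $\bar K=K^T$. The equality case of Jensen's inequality gives $U_i=U_j$ whenever $i$ and $j$ are joined by a transition, hence for all $i$ and $j$.

For two unequal potentials and constant rates, $\chi$ is consequently irreducible at all but finitely many loads. The relations (17) and (20) then hold with $m=m_0=2$.

### 3.5 Completeness of the relation

One may ask whether a simpler relation, or an additional one, has been overlooked. For the displacement at a given $s$, the answer is no.

*Fix $N$ and $f$. Suppose that a homogeneous polynomial in finitely many of the $\hat p_n(s)$, with coefficients depending only on $N$ and $f$, vanishes for all $N$-state ratchets without detachment, all initial conditions and all $s>0$. Then it vanishes on the Laurent coefficients, on $|z|=1$, of every rational function $r(z)/\chi(z)$ such that $\deg r\le2N$ and $\chi$ is monic of degree $2N$, with $N$ roots on each side of the unit circle and $\chi(0)=e^{-Nf}$. Moreover, there are ratchets with $m=N$.*

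In other words, every such identity follows from the rational form (19) and from (13). The proof has three steps.

**Varying the multipliers.** We first allow detachment. Take $U_i=0$ and a tridiagonal matrix $K$ with

$$
K_{ii}=-d_i,\qquad K_{i,i+1}=2+\cos2\pi x,\qquad K_{i+1,i}=\varepsilon_i(2+\sin2\pi x).
$$

For distinct $d_i>6$ and $0\le\varepsilon_i<1$, the detachment rates are positive. Write $g=e^{-fx/2}\psi$ and $k_i^2=s+f^2/4+d_i$. At $\varepsilon=0$ the system is triangular, and the Floquet exponents of $\psi$ are $\mu_i^\pm=\pm k_i$. They are simple, and so depend analytically on $(d,\varepsilon)$. By (13), the quantities $\delta_i=\mu_i^++\mu_i^-=f+\ln(\eta_i/\zeta_i)$ sum to zero.

Switch on only $\varepsilon_i$. The system is block triangular, so only the exponents of the block $(i,i+1)$ move. Put $\psi_i=e^{\mu x}(1+O(\varepsilon_i))$, solve for $\psi_{i+1}$ by Fourier series, and average the equation for $e^{-\mu x}\psi_i$ over a period. This gives

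$$
\mu^2-k_i^2+\varepsilon_i\left[\frac4{k_{i+1}^2-\mu^2}+\frac{2\pi\mu}{(k_{i+1}^2-\mu^2+4\pi^2)^2+16\pi^2\mu^2}\right]=O(\varepsilon_i^2).
$$

Adding the shifts of the two roots $\mu=\pm k_i$, we obtain at $\varepsilon=0$

$$
\frac{\partial\delta_i}{\partial\varepsilon_i}=-\frac{\partial\delta_{i+1}}{\partial\varepsilon_i}
=-\frac{2\pi}{\big[(k_i+k_{i+1})^2+4\pi^2\big]\big[(k_i-k_{i+1})^2+4\pi^2\big]}\neq0 .
$$

At $\varepsilon=0$, the $N$ parameters $d_i$ change the differences $\mu_i^+-\mu_i^-$ independently and leave the $\delta_i$ fixed. The map from $(d,\varepsilon)$ to the multipliers therefore has rank $2N-1$, and this remains true for small positive $\varepsilon_i$. Its image contains an open piece of the hypersurface (13).

In this piece, choose a point where no $m$ of the $\zeta_j$ and $m$ of the $\eta_j$, with $1\le m<N$, satisfy $\prod\zeta_j=e^{mf}\prod\eta_j$. By (14), $\chi$ is then irreducible.

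**Removing detachment.** Let $h$ be the positive periodic eigenfunction of $\mathcal L$, with eigenvalue $\theta<0$. The Doob transform $h^{-1}(\mathcal L-\theta)h$ is a ratchet without detachment, with the same load $f$ and with potentials $-2\ln h_i$. Its multipliers at $s-\theta$ are those of $\mathcal L$ at $s$. Its polynomial $\chi$ is irreducible, so $m=N$ for every initial condition.

After a small change of $s$, if necessary, the fraction (19) for this ratchet and a fixed initial condition is in lowest terms. By (18), $b$ is then a cyclic vector for $M$. This property persists for nearby parameters.

**Varying the numerator.** For any of these ratchets, consider the span of the functions $z\mapsto u_i(x;z)$, where $0\le x<1$ and $1\le i\le N$. It lies in the space of fractions $r/\chi$, of dimension $2N+1$, and so is closed under limits. It therefore contains the $2N$ components of $Y(0)$, which are linearly independent because $b$ is cyclic, and which vanish at $z=\infty$. It also contains the constants, as one sees by integrating $(s-\mathcal L)u=\varphi$ over $[0,\frac12]$. The span is thus the whole space.

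Our polynomial is homogeneous and vanishes on all positive combinations of the $u_i(x;\cdot)$. Hence it vanishes for every numerator $r$. Finally, solve (13) for one root. The polynomial becomes a rational function of the other $2N-1$ roots and of the coefficients of $r$. It vanishes on a real open set, hence identically. Multiple roots follow by continuity, which completes the proof.

### 3.6 Discrete models

For the networks of Section 2.3, put $\chi(z,s)=\det(s-\mathcal M(z))$ and $y_v=s+d_v$. The expansion of the determinant is a sum over sets of disjoint oriented cycles. Each cycle contributes $-\prod w_ez^{n_e}$, and each uncovered state contributes $y_v$.

The extreme powers of $z$ are $z^{\pm N}$. A set of cycles with total displacement $N$ consists of a maximal bundle and of cycles with zero displacement. The coefficients of $z^{N}$ and $z^{-N}$ are therefore

$$
C_+(s)=\sum_{\mathcal B}(-1)^{|\mathcal B|}w(\mathcal B)Z_{\mathcal B}(s),\qquad
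C_-(s)=\sum_{\mathcal B}(-1)^{|\mathcal B|}w(\bar{\mathcal B})Z_{\mathcal B}(s). \tag{22}
$$

Here $\mathcal B$ runs over maximal bundles, $|\mathcal B|$ is the number of cycles, and $w(\mathcal B)$ is the product of their rates. The bar denotes reversal. The factor $Z_{\mathcal B}$ is the principal minor of $s-\mathcal M$ on the uncovered states, which does not depend on $z$ because $\mathcal B$ is maximal.

For $s>0$ and $|z|=1$, the matrix $s-\mathcal M(z)$ is diagonally dominant, so $\chi$ has winding number zero. When $C_\pm(s)\neq0$, it has $N$ roots $\eta_j$ inside the unit circle and $N$ roots $1/\zeta_j$ outside, and

$$
\prod\zeta_j\Big/\prod\eta_j=C_+(s)/C_-(s).
$$

The generating function of the $\hat p_n$ is a Laurent polynomial divided by $\chi$. For large $n$, the Hankel determinants of size $N$ thus satisfy (17) with $e^{Nf}$ replaced by $C_+/C_-$. This is a fluctuation relation when the ratio does not depend on $s$. For $N=1$, that condition is the Gallavotti–Cohen symmetry of the position.

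*The ratio $C_+/C_-$ is independent of $s$ for all values of the rates if and only if all maximal bundles cover the same set of states. Otherwise it is constant only for a set of rates of measure zero.*

If the covered set is always the same, then $Z_{\mathcal B}$ factors out of (22) and the ratio is constant. If the maximal bundle is unique, the ratio is the exponential of the sum of the affinities of its cycles.

Conversely, suppose that the ratio is constant for all rates, without detachment. Any real values of the $d_v$ can be reduced to this case by a Doob transform, which only shifts $s$. We may thus treat the $w_e$ and $y_v$ as independent variables, and

$$
\partial(C_+/C_-)=0,\qquad\partial=\sum_v\frac{\partial}{\partial y_v}.
$$

Write $C_\pm=A_\pm Z$, with coprime polynomials $A_\pm$. From $A_-\partial A_+=A_+\partial A_-$, the polynomial $A_+$ divides $\partial A_+$. The latter has lower degree, so $\partial A_+=0$.

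Now give each variable a source, a target and a displacement. For $w_e$ these are the ones of $e$, and for $y_v$ they are $v$, $v$ and $0$. In every monomial of $C_+$, each state occurs once as a source and once as a target, and the total displacement is $N$. Factors of a homogeneous polynomial are homogeneous. Each of $A_+$ and $Z$ therefore has a fixed set of sources, a fixed set of targets and a fixed displacement.

In a monomial of $A_+$, the rates then determine which variables $y_v$ are present. No cancellation between monomials is possible in $\partial A_+$, so $A_+$ contains no $y_v$ at all.

The substitution $w_e\leftrightarrow w_{\bar e}$ exchanges $C_+$ and $C_-$, and so preserves their greatest common divisor $Z$ up to a constant. Hence $Z$ has zero displacement, and its sources coincide with its targets. It follows that $A_+$ has displacement $N$, with one and the same set $W$ of sources and targets.

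Let $\mathcal B$ be any maximal bundle. The monomial formed by $w(\mathcal B)$ and the $y_v$ of the uncovered states occurs in $C_+$. It is the product of a monomial of $A_+$ and a monomial of $Z$. The first consists of entire cycles of $\mathcal B$, which cover exactly $W$ and have total displacement $N$. Every cycle of $\mathcal B$ has positive displacement, so these are all its cycles. Thus every maximal bundle covers $W$, as claimed.

The statement on measure zero follows because constancy of the ratio is a polynomial condition on the rates.

For simple graphs glued at single vertices, $N=1$ and the bundles are the self-avoiding paths across one graph. They all cover the same states only when there is just one, since a shortest path has no chords. The criterion of Faggionato and Silvestri [7] is therefore a special case. The result also covers ladders with $N$ lanes and arbitrary transitions between lanes at each site. There the only maximal bundle is the set of the lanes themselves.

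## 4. Conclusions

Hiding the chemistry of a flashing ratchet does not destroy its fluctuation relation. It raises the order of the relation, from a ratio of probabilities to a ratio of determinants whose size is at most the number of chemical states. The resulting relation (17) involves no auxiliary dynamics and no knowledge of the rates, and it is complete in the sense of Section 3.5. When the states and the ATP count are observed, the Gallavotti–Cohen symmetry is supplemented by the separate relations (11) and (12).

Two questions remain open. We have not characterized all position-dependent rates for which the ordinary symmetry happens to hold. Our derivation also requires finitely many states, and does not cover a continuous hidden variable.

In an experiment, (1) or (17) would test the model using position records alone, and the rank of the Hankel matrix would bound the number of states from below. The test requires enough backward runs, and a memory of the chemical state that lasts over a few periods. A motor near stall with slow switching appears to be the most favourable case.
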